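\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\title[Rigidity of the horocycle flow on foliations]{Rigidity of the horocycle flow on foliations by hyperbolic surfaces}
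\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Ratner proved that a closed hyperbolic surface can be recovered from its horocycle flow, regarded only as a measure-preserving flow. We extend this theorem to foliations of closed manifolds by hyperbolic surfaces, in any codimension and without any homogeneous structure. For minimal Riemannian foliations, every measurable conjugacy between horocycle flows is, up to a time shift, induced by a leafwise isometry. For foliations with an ergodic transverse invariant measure whose linear holonomy has no invariant subbundle with zero Lyapunov exponents, every measurable conjugacy can be deformed into one induced by a leafwise isometry. For bi-H\"older conjugacies, no assumption on the holonomy is needed.

The main tool is a contraction property for pairs of horocycles, which replaces the polynomial divergence of the homogeneous case.
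\end{abstract}

\maketitle

\section{Introduction and motivation}

Three theorems describe the horocycle flow of a closed hyperbolic surface with increasing precision. It is minimal (G.~Hedlund), it is uniquely ergodic (H.~Furstenberg \cite{Furstenberg}), and it is rigid (M.~Ratner \cite{Ratner82}). Rigidity means that a measurable conjugacy between two such flows is an isometry of the surfaces composed with a time shift. Geodesic flows behave in the opposite way: they are all Bernoulli of entropy one, and hence all measurably conjugate.

Let $\F$ be a foliation of a closed manifold $M$ by hyperbolic surfaces. The group $G=PSL(2,\R)$ acts on the unit tangent bundle $\hat M=T^1\F$. Its diagonal subgroup $\{a_t\}$ and its upper unipotent subgroup $U=\{u_r\}$ define the foliated geodesic and horocycle flows. Hedlund's theorem was studied in this setting in \cite{MMV,Matsumoto}, and F.~Alcalde Cuesta, F.~Dal'Bo, M.~Mart\'{\i}nez and A.~Verjovsky \cite{ADMV} extended Furstenberg's theorem to all minimal Riemannian foliations. This paper deals with the third theorem. Ergodic transverse invariant measures correspond, up to scaling, to ergodic $G$-invariant probability measures $\mu$ on $\hat M$ (see \cite{ADMV}), so we may ask:

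\begin{question}\label{q}
Does the measure-preserving flow $(\hat M,\mu,u_r)$ determine the foliation, together with the hyperbolic metric of its leaves?
\end{question}

There is much to determine. The Teichm\"uller space of a foliation is infinite dimensional as soon as one leaf is simply connected \cite{Deroin}, in contrast with the Mostow rigidity known for suspensions with higher-dimensional leaves \cite{AMV}. The closest earlier results are the following.

\begin{enumerate}
\item Ratner's theorem was extended to unipotent flows on homogeneous spaces by D.~Witte \cite{Witte}, and to horospherical foliations by L.~Flaminio \cite{Flaminio}. See \cite{Furman} for the dual actions of lattices.
\item Time changes of homogeneous unipotent flows are treated in \cite{Ratner86,AFR,LW}.
\item Single surfaces of variable curvature are treated in \cite{FO}, and topological conjugacies in \cite{Marcus}.
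\end{enumerate}

\noindent
As far as we know, Question~\ref{q} has not been answered for non-homogeneous foliations of positive codimension. The difficulty is that nearby horocycles no longer diverge polynomially. Transversely, they are separated by the holonomy, which may grow at very different rates along different parts of the same horocycle. Even when the holonomy is isometric, the hyperbolic metric changes from one leaf to the next.

Throughout, $(X,m)$ is a standard probability space with an \emph{arbitrary} ergodic measure-preserving action of $G$. A \emph{horocycle map} is a measure-preserving map $\psi:(X,m)\to(\hat M,\mu)$ that commutes with $U$. Maps are identified when they agree almost everywhere.

\begin{theorem}\label{thm:R}
Let $\F$ be a minimal Riemannian foliation of a closed manifold by hyperbolic surfaces. Every horocycle map $\psi:X\to\hat M$ has the form $\psi=u_b\circ\phi$, where $b\in\R$ and $\phi$ is $G$-equivariant.
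\end{theorem}

Through linear holonomy, $G$ acts on the bundle $N$ normal to its orbits. We call $(\F,\mu)$ \emph{non-neutral} if $N$ has no nonzero measurable $G$-invariant subbundle on which all the Lyapunov exponents of $a_t$ vanish. This holds if no normal exponent is zero. It also holds if the linear holonomy is irreducible and some exponent is nonzero. In codimension two it means just that some exponent is nonzero. It is the analogue for foliations of expansion on average for random diffeomorphisms (see \cite{DD}).

\begin{theorem}\label{thm:N}
Let $(\F,\mu)$ be non-neutral, and let $\psi:X\to\hat M$ be a horocycle map. As $t\to+\infty$, the maps $\psi_t=a_{-t}\circ\psi\circ a_t$ converge in measure to a $G$-equivariant measure-preserving map $\phi$. Moreover, $d(a_{-t}\psi(x),a_{-t}\phi(x))\to0$ for almost every $x$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $(M_1,\F_1,\mu_1)$ and $(M_2,\F_2,\mu_2)$ be closed manifolds foliated by hyperbolic surfaces, with ergodic $G$-invariant probability measures. Assume that one of the foliations is minimal and Riemannian, or that both are non-neutral. The following are equivalent:
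\begin{enumerate}
\item the horocycle flows are measurably conjugate;
\item the $G$-actions are measurably conjugate;
\item there is a measure-preserving bijection between saturated conull subsets of $M_1$ and $M_2$ that maps each leaf onto a leaf by an orientation-preserving isometry.
\end{enumerate}
\end{corollary}

Thus a flow of zero entropy remembers the topology and geometry of the typical leaves, the equivalence relation defined by the holonomy, and the spectrum of the leafwise Laplacian. With some regularity of the conjugacy, all foliations are rigid.

\begin{theorem}\label{thm:H}
Let $\F$ be any foliation of a closed manifold by hyperbolic surfaces. Let $\psi:X\to\hat M$ be a horocycle map such that, for some $\alpha,C>0$ and all $g$ near the identity,
$$\int_X d(\psi(gx),\psi(x))\,dm(x)\le C\|g-I\|^\alpha .$$
Then $\psi_t$ converges in measure to a $G$-equivariant map. In particular, if the horocycle flows of any two foliations are conjugate by a bi-H\"older homeomorphism that sends $\mu_1$ to $\mu_2$, then conditions (2) and (3) of Corollary~\ref{cor:main} hold.
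\end{theorem}

We do not settle Question~\ref{q} for merely measurable conjugacies when the foliation has a neutral subbundle and is not Riemannian.

From Ratner we take the use of Lusin's theorem along sheared horocycles and the study of the maps $\psi_t$ (see \cite{Ratner82,Ratner86}, and also \cite{AFR,LW}). Polynomial divergence is replaced by Proposition~\ref{prop:contraction}: two long horocycle arcs that are mostly close come from exponentially close unit arcs. Its proof is a drift argument in the spirit of \cite{EM}. To obtain the convergence of $\psi_t$ without a spectral gap or any rate in the ergodic theorem, we compare $\psi$ along horocycles based at the two ends of a geodesic. In the Riemannian case, the variation of the metric between leaves turns out to be itself a source of expansion. Theorem~\ref{thm:H} rests on a different argument, which uses entropy and the finite dimension of $M$.

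Section~\ref{s:prelim} fixes notation, and Section~\ref{s:examples} gives two examples that explain the form of the statements. Section~\ref{s:contraction} proves the contraction property. Theorems~\ref{thm:N}, \ref{thm:R} and \ref{thm:H} are proved in Sections~\ref{s:N}, \ref{s:R} and \ref{s:H}.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{The foliated flows}
Let $\g$ be the Lie algebra of $G$, and put
$$a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad
u_r=\begin{pmatrix}1&r\\0&1\end{pmatrix},\quad
u^-_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},\quad
\omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Then $a_tu_r=u_{e^tr}a_t$ and $a_tu^-_s=u^-_{e^{-t}s}a_t$. By Moore's theorem \cite[Chapter 2]{Zimmer}, in any ergodic probability-preserving action of $G$, the group $U$ and each $a_t$ with $t\ne0$ are ergodic.

Foliations are smooth and have oriented leaves. Each leaf carries the complete metric of curvature $-1$ conformal to the restriction of a given smooth metric on $M$ \cite{Candel}. We write $Y=\hat M$ and view $Y$ as the smooth manifold of oriented directions tangent to $\F$. The action of $G$ on $Y$, which we write on the left, is continuous and locally free, and its orbits form a smooth foliation. The group $U$ acts freely, since $a_{-t}$ would make a closed horocycle arbitrarily short. Fix a smooth Riemannian metric on $Y$, with distance $d$, and identify $N$ with the orthogonal bundle to the orbits.

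By a theorem of T.-C.~Dinh, V.-A.~Nguy\^en and N.~Sibony \cite[Theorem 2.1]{DNS}, the conformal factor of the hyperbolic metric is H\"older continuous on $M$. Its leafwise derivatives of every order are bounded, so by interpolation they are H\"older too. The vector fields that generate the action are therefore H\"older on $Y$ and Lipschitz along orbits. Gronwall's inequality in foliated charts gives $\theta\in(0,1]$ such that the maps $y\mapsto gy$ are $\theta$-H\"older, uniformly for $g$ in any compact set.

\subsection{Displacement of a pair}
We let $G$ act diagonally on pairs $z=(y,y')\in Y\times Y$, and write $d(z)=d(y,y')$. Call $z$ \emph{close} if $d(z)<\eps_0$, where $\eps_0$ is a small constant. A close pair can be written uniquely as
$$y'=\exp(\zeta)\,\Exp_y(w),$$
with small $\zeta=\zeta(z)\in\g$ and $w=w(z)\in N_y$. Here $\Exp$ is the Riemannian exponential, and $\max(|\zeta|,|w|)$ is comparable to $d(z)$. For $h$ in a compact subset of $G$ and $d(z)$ small, we have uniformly
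\begin{equation}\label{eq:disp}
w(hz)=h\,w(z)+o(|w(z)|),\qquad \zeta(hz)=\Ad_h\zeta(z)+O(|w(z)|^\theta).
\end{equation}
The first formula expresses the smoothness of the holonomy. The second follows from $hy'=\exp(\Ad_h\zeta)\,h\Exp_y(w)$ and the H\"older property.

Put $D_0(z)=\max(|\zeta(z)|,|w(z)|^{\theta/2})$ if $z$ is close, and $D_0(z)=1$ otherwise. Then $C^{-1}d\le D_0\le Cd^{\theta/2}$; the letter $C$ denotes constants that may change from line to line. By \eqref{eq:disp}, there is $\Lambda>1$ such that $D_0(hz)\le\Lambda D_0(z)$ whenever $h$ is a rotation or one of $a_t,u_t$ with $|t|\le1$. The Cartan decomposition then gives
\begin{equation}\label{eq:growth}
d(gz)\le C\|g\|^{C}d(z)^{\theta/2}\qquad(g\in G).
\end{equation}

\subsection{Horocycle maps}
We may assume that $X$ is a compact metric space with a continuous action \cite[Theorem 2.1.19]{Zimmer}. Convergence in measure of maps $X\to Y$ is given by the complete metric $\dd(\chi,\chi')=\int d(\chi,\chi')\,dm$. For a horocycle map $\psi$ and $g\in G$, put
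$$\psi^g(x)=g^{-1}\psi(gx),$$
so that $\psi_t=\psi^{a_t}$. The map $\psi^g$ preserves the measure, commutes with $g^{-1}Ug$, and depends continuously on $g$ for $\dd$. Also $\psi^{u_rg}=\psi^g$ and $\psi^g(hx)=h\psi^{gh}(x)$.

Fix $s\in(0,1/2]$. For $r\in[0,1]$ we have
$$u_s^-u_{-r}=u_{-r/(1-sr)}\,a_{\tau(sr)}\,u^-_{s/(1-sr)},\qquad\text{where }\tau(\sigma)=-2\log(1-\sigma).$$
For $n\ge0$, define
$$z_n(x)=\big(\psi^{a_n}(x),\psi^{a_nu_s^-}(x)\big),\quad x_r=a_nu_rx,\quad p=a_{\tau(sr)}u^-_{e^{-n}s/(1-sr)} .$$
The identity above gives, for almost every $(x,r)$,
\begin{equation}\label{eq:shear}
a_nu_rz_n(x)=\big(\psi(x_r),\psi^{p}(x_r)\big),\qquad px_r=a_nu_{r/(1-sr)}u_s^-x .
\end{equation}
Notice that $p$ tends to the identity as $s\to0$, uniformly in $n$ and $r$.

\begin{remark}\label{rem:inverse}
Suppose that $\psi$ is a conjugacy between the horocycle flows of two foliations, and that $\psi_t$ and $(\psi^{-1})_t=(\psi_t)^{-1}$ both converge in measure. The limits are then inverse to each other, since composition of measure-preserving maps is continuous. Next, a conjugacy of $G$-actions is strictly equivariant on invariant conull sets, after a change on a null set \cite[Appendix B]{Zimmer}. Dividing by the rotation group gives condition (3) of Corollary~\ref{cor:main}, and (3) clearly implies (1). So the corollary follows from Theorems~\ref{thm:R} and \ref{thm:N}, and the last assertion of Theorem~\ref{thm:H} follows from the first.
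\end{remark}

\section{Two examples}\label{s:examples}

\subsection{An example}
Let $S_1,S_2$ be closed hyperbolic surfaces, and let $G$ act diagonally on $Y=T^1S_1\times T^1S_2$ with the product measure. The quotient of $Y$ by rotations carries a foliation of codimension three whose unit tangent bundle is $Y$. The normal bundle is $Y\times\g$ with the adjoint action. One exponent is zero, but the foliation is non-neutral, because $G$ preserves no probability measure on the lines or the planes of $\g$.

The map $\psi(y_1,y_2)=(u_1y_1,y_2)$ commutes with $U$ and does not send leaves to leaves. The maps $\psi_t(y_1,y_2)=(u_{e^{-t}}y_1,y_2)$ converge to the identity. So the limit in Theorem~\ref{thm:N} cannot be replaced by a time shift.

\subsection{A non-example}
Corollary~\ref{cor:main} is not a general fact about actions of $G$. Let $\pi_1,\pi_2$ be inequivalent spherical principal series representations, and consider the Gaussian actions built on their real forms. Both $\pi_i$ restrict to the regular representation of $U$, so the two horocycle flows are conjugate. The Koopman representations are $\bigoplus_n\mathrm{Sym}^n\pi_i$. The terms with $n\ge2$ embed in a multiple of $L^2(G)$, and therefore contain no principal series. Hence the two $G$-actions are not conjugate.

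\section{Contraction of pairs}\label{s:contraction}

\subsection{Linear expansion}
The first lemma is a relative of the Furstenberg--Kifer theorem on random matrix products \cite{FK}.

\begin{lemma}\label{lem:linear}
Let $V\to Y$ be a continuous Euclidean vector bundle with a continuous linear action of $G$ that covers the action on $Y$. Let $S\subset V$ be a Borel set, invariant under all $a_t$ and $u^-_s$, whose fibres $S_y$ are linear subspaces. Put
$$W=\{v\in V:\ gv\in S\text{ for almost every }g\in G\}.$$
Assume that there is $\lambda>0$ such that, for almost every $y$,
\begin{enumerate}
\item[(i)] $W_y=0$;
\item[(ii)] for all large $t$, we have $|a_tv|\ge e^{2\lambda t}\dist(v,S_y)$ for every $v\in V_y$.
\end{enumerate}
Then, for almost every $y$,
$$\lim_{t\to+\infty}\ \sup_{v\in V_y}\ \Leb\{r\in[-1,1]:\ |a_tu_rv|<e^{\lambda t}|v|\}=0 .$$
\end{lemma}

\begin{proof}
The products $a_tu_s^-u_r$ form a conull subset of $G$. Hence $v\in W$ if and only if $u_rv\in S$ for almost every $r$. Let $W^*$ be the set of vectors $v$ for which $0$ is a density point of $\{r:u_rv\in S\}$. It is $a_t$-invariant and its fibres are linear subspaces. Put
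$$f(y)=\Leb\{r\in[-1,1]:\ u_rW^*_y\subset S\}.$$
Since $W_y^*$ has finite dimension, $f(a_ty)\to2$ as $t\to+\infty$, for every $y$. As $\mu$ is invariant, $f=2$ almost everywhere. Applying this at the points $a_{-n}y$, $n\in\N$, we get $W^*_y\subset W_y=0$ for almost every $y$.

By Fubini's theorem, almost every $y$ has the property that $W^*_{u_ry}=0$ and (ii) holds at $u_ry$, for almost every $r$. Fix such a $y$. For a nonzero $v\in V_y$, the set $\{r:u_rv\in S\}$ is null: otherwise it would have a density point $r$ with $W^*_{u_ry}=0$, although $u_rv\in W^*$.

Given $\eps>0$, there is $\eta>0$ such that
$$\Leb\{r\in[-1,1]:\ \dist(u_rv,S_{u_ry})<\eta\}<\eps$$
for all unit vectors $v\in V_y$. Indeed, suppose that this fails for $\eta_k\to0$ and $v_k\to v$. The upper limit of the corresponding sets has measure at least $\eps$, and on it $u_rv\in S$, a contradiction. For large $t$ we have $e^{\lambda t}\eta\ge1$, and the inequality in (ii) holds at $u_ry$ for all $r\in[-1,1]$ outside a set of measure $\eps$. The supremum in the statement is then at most $2\eps$.
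\end{proof}

\subsection{From expansion to contraction}
A \emph{gauge} is a Borel function $D:Y\times Y\to[0,1]$ such that $D(z)\to0$ as $d(z)\to0$.

\begin{definition}\label{def:exp}
The action is \emph{expanding} if there are $\kappa_0>0$ and $\Lambda>1$ with the following property. For every $\eps>0$ there are a gauge $D$, a number $L\ge1$ with $e^L\in\N$, a number $\delta_0>0$ and a Borel set $\Omega\subset Y$ with $\mu(\Omega)>1-\eps$, such that:
\begin{enumerate}
\item[(E1)] $D(hz)\le\Lambda D(z)$ for all $z$ and all $h\in\{a_t,u_t:|t|\le1\}$;
\item[(E2)] if $z\in\Omega\times Y$ and $D(z)<\delta_0$, then
$$\Leb\{r\in[-1,1]:\ D(a_Lu_rz)<\Lambda^2e^{\kappa_0L}D(z)\}\le\eps .$$
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:contraction}
Assume that the action is expanding, and put $\kappa=\kappa_0/2$. For every $\eps>0$ there are $L\ge1$, $\delta>0$, a Borel set $Y_0$ with $\mu(Y_0)>1-\eps$, and one of the gauges $D$ of Definition~\ref{def:exp}, with the following property. Let $z\in Y\times Y$ and $n\in L\N$. For all $r\in[0,1]$ outside a set of measure at most $\eps$, the conditions
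$$a_nu_rz\in Y_0\times Y\qquad\text{and}\qquad d(a_nu_rz)<\delta$$
imply
\begin{equation}\label{eq:contr}
D(a_tu_rz)\le\tfrac12e^{-\kappa(n-t)}\quad(0\le t\le n),\qquad D(u_{r'}z)\le\tfrac12e^{-\kappa n}\quad(0\le r'\le1).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\eta>0$ with $2\eta(\kappa_0+3\log\Lambda)\le\kappa_0/2$. Choose $\eps'$ so small that $\eps'<\eta\eps$ and $\sum_{j\ge1}2^j(\eps')^{\eta j}\le\eps$. Apply Definition~\ref{def:exp} with $\eps'$. Let $Y_0$ be the set of points $y$ such that, for every $j\ge1$, at most $\eta j$ of the points $a_{-L}y,\dots,a_{-jL}y$ lie outside $\Omega$. By the maximal ergodic inequality, $\mu(Y_0)\ge1-\eps'/\eta>1-\eps$.

Write $n=qL$. Regard $r$ as a uniform random variable, and let $r_k$ be its expansion in base $e^L$, truncated after $k$ digits. Put
$$z^k=a_{kL}u_{r_k}z,\qquad \tilde z^k=a_{kL}u_rz=u_{\rho_k}z^k .$$
Given the first $k$ digits, $\rho_k$ is uniform in $[0,1)$. By (E1), $D(z^k)$ and $D(\tilde z^k)$ differ by a factor of at most $\Lambda$, and
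\begin{equation}\label{eq:crude}
D(z^k)\le\Lambda^{3L}D(z^{k+1}).
\end{equation}

Call the step $k\in\{0,\dots,q-1\}$ \emph{unlucky} if the following three conditions hold:
\begin{itemize}
\item $u_\rho z^k\in\Omega\times Y$ for some $\rho\in[0,1]$;
\item $D(z^k)<\delta_0/\Lambda$;
\item $D(z^{k+1})<e^{\kappa_0L}D(z^k)$.
\end{itemize}
This event depends only on the first $k+1$ digits. Given the first $k$ digits, its probability is at most $\eps'$. To see this, apply (E2) to $u_\rho z^k$ and use $\tilde z^{k+1}=a_Lu_{\rho_k-\rho}(u_\rho z^k)$. Hence any $i$ prescribed steps are all unlucky with probability at most $(\eps')^i$. Outside a set of values of $r$ of measure at most $\sum_j2^j(\eps')^{\eta j}\le\eps$, we conclude that for every $j\le q$, at most $\eta j$ of the last $j$ steps are unlucky.

Fix such an $r$, and assume that $\tilde z^q\in Y_0\times Y$ and $D(z^q)<\delta_0\Lambda^{-3L-1}$. We show by induction on $j$ that
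$$D(z^{q-j})\le e^{-\kappa Lj}D(z^q).$$
By the induction hypothesis and \eqref{eq:crude}, we have $D(z^k)<\delta_0/\Lambda$ for $q-j\le k<q$. If such a step is not unlucky and $\tilde z^k\in\Omega\times Y$, then $D(z^k)\le e^{-\kappa_0L}D(z^{k+1})$. At most $2\eta j$ of the last $j$ steps fail to be of this kind, and for those we use \eqref{eq:crude}. Therefore
$$D(z^{q-j})\le e^{-\kappa_0L(1-2\eta)j}\Lambda^{6\eta Lj}D(z^q)\le e^{-\kappa Lj}D(z^q).$$

By (E1), it follows that $D(a_tu_rz)\le C_Le^{-\kappa(n-t)}D(a_nu_rz)$ for $0\le t\le n$, where $C_L$ does not depend on $z$ or $n$. Since $D$ is a gauge, a small enough $\delta$ gives both the assumption on $D(z^q)$ and \eqref{eq:contr}.
\end{proof}

\begin{lemma}\label{lem:asymp}
Keep the notation of Proposition~\ref{prop:contraction}. Let $\chi$ be a horocycle map, let $\chi':X\to Y$ commute with $U$, and put $\mathbf z=(\chi,\chi')$. The set
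$$A=\{x:\ D(a_{-t}\mathbf z(x))\le\tfrac12e^{-\kappa t}\text{ for all }t\ge0\}$$
has measure at least $m\{d(\mathbf z)<\delta\}-2\eps$. If $m(A)>0$, then $D(a_{-t}\mathbf z(x))\to0$ for almost every $x$.
\end{lemma}

\begin{proof}
Apply the proposition to $z=a_{-n}\mathbf z(x)$, for which $a_tu_rz=a_{t-n}\mathbf z(u_{e^nr}x)$. Integrate over $x$ and $r$, and let $n\to\infty$. This proves the first assertion. By (E1), the set where $D(a_{-t}\mathbf z(x))\to0$ is $U$-invariant, so the second follows from ergodicity.
\end{proof}

\section{Non-neutral foliations}\label{s:N}

\begin{proposition}\label{prop:N}
If $(\F,\mu)$ is non-neutral, then the action is expanding, with $D=D_0$ for every $\eps$.
\end{proposition}

\begin{proof}
We already know (E1). We apply Lemma~\ref{lem:linear} to two bundles. The first is $Y\times\g$, with $S$ the lower triangular subalgebra; here (i) follows from irreducibility, and (ii) is clear.

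The second is $N$, with $S=\{w:\limsup_{t\to+\infty}t^{-1}\log|a_tw|\le0\}$. The measurable subbundle $W$ is $G$-invariant, and it is contained in $S$ almost everywhere by Fubini's theorem. So its exponents are nonpositive. They are also symmetric about $0$, since $\omega$ conjugates $a_t$ to $a_{-t}$. Hence they all vanish, and $W=0$ by hypothesis. Condition (ii) is Oseledets' theorem for $N/S$, whose exponents are positive.

Take a common value of $\lambda$. For every large $L$ there is a set $\Omega$ of measure greater than $1-\eps$ on which both suprema in Lemma~\ref{lem:linear}, at $t=L$, are less than $\eps$. Let $z\in\Omega\times Y$, with $D_0(z)$ small in terms of $L$, and put $h=a_Lu_r$. We use \eqref{eq:disp}. Outside a set of values of $r$ of measure $\eps$, we have:
\begin{itemize}
\item if $|w(z)|^{\theta/2}\ge|\zeta(z)|$, then $|w(hz)|\ge\frac12e^{\lambda L}|w(z)|$;
\item otherwise $|w(z)|^\theta<|\zeta(z)|^2$, and so $|\zeta(hz)|\ge\frac12e^{\lambda L}|\zeta(z)|$.
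\end{itemize}
For large $L$ this gives (E2), with $\kappa_0=\lambda\theta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Fix $\sigma\in(0,1]$ with $3\sigma\log\Lambda\le\kappa$. Let $\eps\in(0,1/10)$ be small in terms of $\sigma$, as specified in Step 3, and apply Proposition~\ref{prop:contraction}.

\medskip\noindent\emph{Step 1: comparing two nearby horocycles.}
By Lusin's theorem, there is a compact set $X_0\subset\psi^{-1}(Y_0)$, with $m(X_0)>1-2\eps$, on which $\psi$ is continuous. If $x$ and $px$ lie in $X_0$ and $p$ is close enough to the identity, then $d(\psi(x),\psi^p(x))<\delta$. Fix $s$ so small that this applies to all the elements $p$ in \eqref{eq:shear}. Let $f$ be the indicator function of $X\setminus X_0$, and put
$$F_n(x)=\int_0^2\big(f(a_nu_rx)+f(a_nu_ru_s^-x)\big)\,dr .$$
The map $r\mapsto r/(1-sr)$ sends $[0,1]$ into $[0,2]$ and has derivative at least $1$. So, if $F_n(x)<1/2$, then $x_r$ and $px_r$ both lie in $X_0$ for more than half of the values $r\in[0,1]$. Proposition~\ref{prop:contraction} and \eqref{eq:shear} give, for almost every $x$ and all $n\in L\N$,
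\begin{equation}\label{eq:step1}
F_n(x)<1/2\quad\Longrightarrow\quad D_0(z_n(x))\le e^{-\kappa n}.
\end{equation}

\medskip\noindent\emph{Step 2: the two ends of a geodesic.}
Put $\omega_s=\left(\begin{smallmatrix}0&-1/s\\s&0\end{smallmatrix}\right)$, so that $u_s^-u_{-1/s}=u_{1/s}\omega_s$ and $\omega_sa_l=a_{-l}\omega_s$. With $h_l=u_{-1/s}a_l$, we have
$$a_nh_l\in Ua_{n+l}\qquad\text{and}\qquad a_nu_s^-h_l\in Ua_{n-l}\,\omega_s .$$
For $i,j\in\N$, define
$$\alpha_i=\psi^{a_{2Li}},\qquad \beta_j=\psi^{a_{2Lj}\omega_s}.$$
The maps $\alpha_i$ commute with $U$, and the maps $\beta_j$ commute with $U^-=\{u^-_r\}$. Taking $n=L(i+j)$ and $l=L(i-j)$, we get
$$z_n(h_lx)=h_l\big(\alpha_i(x),\beta_j(x)\big).$$
Call $(i,j)$ \emph{good for $x$} if $F_n(h_lx)<1/2$, and \emph{bad} otherwise. For a good pair, \eqref{eq:step1} and (E1) give $d(\alpha_i(x),\beta_j(x))\le C_s\Lambda^{|l|}e^{-\kappa n}$.

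Let $I_k$ be the set of integers in $[(1+\sigma)^k,(1+\sigma)^{k+1})$. By the choice of $\sigma$,
\begin{equation}\label{eq:step2}
d(\alpha_i(x),\beta_j(x))\le C_s\,e^{-\kappa(1+\sigma)^k}\quad\text{for all good }(i,j)\in(I_k\cup I_{k+1})^2 .
\end{equation}

\medskip\noindent\emph{Step 3: most pairs are good.}
Put
$$f^*(x)=\sup_{Q\ge1}\frac1Q\sum_{q=1}^Qf(a_{qL}x),\qquad F^*(x)=\int_0^2\big(f^*(u_rx)+f^*(u_ru_s^-x)\big)\,dr .$$
The maximal inequality in $L^2$ gives $\|f^*\|_2\le2\|f\|_2\le3\sqrt\eps$. Hence $\int F^*\,dm\le12\sqrt\eps$. Apply Birkhoff's theorem to $F^*\circ u_{-1/s}$ and the ergodic map $a_L$. For almost every $x$ and all large $Q$, we obtain
$$\sum_{|q'|\le Q}\ \sum_{q=1}^QF_{qL}(h_{q'L}x)\le Q\sum_{|q'|\le Q}F^*(h_{q'L}x)\le25\sqrt\eps\,Q^2 .$$
So there are at most $50\sqrt\eps\,Q^2$ bad pairs with $i+j\le Q$. Since $\#I_k\sim\sigma(1+\sigma)^k$, we can choose $\eps$, in terms of $\sigma$ alone, so that the following holds. For almost every $x$ and all large $k$, the set $(I_k\cup I_{k+1})^2$ contains at most $(\#I_k)^2/100$ bad pairs.

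\medskip\noindent\emph{Step 4: the limit.}
Fix such an $x$. For large $k$, choose $j_k\in I_k$ such that $(i,j_k)$ is bad for at most $\#I_k/100$ values $i\in I_k\cup I_{k+1}$. Some $i\in I_{k+1}$ is good with both $j_k$ and $j_{k+1}$. By \eqref{eq:step2}, the sequence $\beta_{j_k}(x)$ is Cauchy. Call its limit $\phi(x)$.

At least $99\%$ of the indices $i\in I_k$ are good with $j_k$. At least $98\%$ of the indices $j\in I_k$ are good with one of these $i$. By \eqref{eq:step2} again, each of the sequences $\alpha_i(x)$ and $\beta_j(x)$ converges to $\phi(x)$ along a set of indices of lower density at least $0.9$.

A sequence has at most one point all of whose neighbourhoods it visits with lower density greater than $1/2$. So $\phi(x)$ is determined, in a measurable way, by either sequence alone. The first description shows that $\phi$ commutes with $U$, and the second that it commutes with $U^-$. These groups generate $G$, so $\phi$ is $G$-equivariant.

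By Fatou's lemma, some $i$ satisfies $m\{d(\alpha_i,\phi)<\delta\}>1/2$. Lemma~\ref{lem:asymp} gives $d(a_{-t}\alpha_i(x),a_{-t}\phi(x))\to0$ almost everywhere. After the change of variable $x\mapsto a_{2Li}x$, this is the last assertion of the theorem. Finally,
$$\dd(\psi_t,\phi)=\int d(a_{-t}\psi(x),a_{-t}\phi(x))\,dm\longrightarrow0,$$
and in particular $\phi$ preserves the measure.
\end{proof}

\section{Riemannian foliations}\label{s:R}

In this section $\F$ is minimal and Riemannian. The orbit foliation on $Y$ is then also minimal and Riemannian, and we take the metric on $Y$ to be bundle-like \cite{Molino}. For a close pair, $|w(z)|$ is the distance between the two plaques. Hence:
\begin{equation}\label{eq:const}
\text{$|w(g_tz)|$ is constant along any path $g_t$ in $G$ for which $g_tz$ stays close.}
\end{equation}
All normal exponents vanish, so expansion must come from another source.

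\subsection{Smoothness of the action}

\begin{lemma}\label{lem:smooth}
The leafwise hyperbolic metric is smooth on $M$. Hence the action of $G$ on $Y$ is smooth, and \eqref{eq:disp} holds with $\theta=1$.
\end{lemma}

\begin{proof}
We work in a normal tube, as in \cite{ADMV}. Let $\Sigma$ be the universal cover of a leaf. A normal vector $w$ at a base point extends along $\Sigma$ by linear holonomy, with constant length. For small $w$, the exponential of this field, for a bundle-like metric, maps $\Sigma$ into a leaf \cite{Molino}. Together these maps form a local diffeomorphism from the product of $\Sigma$ and a ball into $M$. All its derivatives are bounded, because $M$ is compact and the linear holonomy is isometric.

The smooth leafwise metric thus pulls back to complete metrics $\gamma_w$ on $\Sigma$, which depend smoothly on $w$ in each space $C^{k,1/2}_b(\Sigma)$ of tensors with uniformly bounded H\"older norms. The hyperbolic metric is $e^{2f_w}\gamma_w$, where $f_w$ is the unique bounded solution of
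$$\Delta_{\gamma_w}f=K_{\gamma_w}+e^{2f},$$
and $K_{\gamma_w}$ is the curvature. The linearisation $\Delta_{\gamma_w}-2e^{2f_w}$ is invertible from $C_b^{k+2,1/2}$ to $C_b^{k,1/2}$, by the maximum principle and Schauder estimates. By the implicit function theorem, $f_w$ depends smoothly on $w$.
\end{proof}

\subsection{Bounded vectors}
Write vectors in $T_yY=\g\oplus N_y$ as $v=(\zeta,w)$. For $h$ in a compact set,
$$hv=(\Ad_h\zeta+O(|w|),\,hw),\qquad |hw|=|w| .$$
Let $\zeta^+(v)$ be the upper right entry of $\zeta$, which $\Ad_{a_t}$ multiplies by $e^t$. Summing a geometric series, we see that
$$Z(v)=\lim_{t\to+\infty}e^{-t}\zeta^+(a_tv)$$
defines a continuous $1$-form on $Y$, with $Z(a_tv)=e^tZ(v)$ and $|Z(v)-\zeta^+(v)|\le C|w|$. The other coordinates of $a_tv$ grow at most linearly as $t\to+\infty$. Therefore
$$S=\ker Z=\{v:\ |a_tv|=o(e^t)\}$$
is invariant under all $a_t$ and $u_s^-$. Put
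$$E=\{v\in TY:\ Z(gv)=0\text{ for all }g\in G\}.$$

\begin{lemma}\label{lem:E}
The set $E$ is a continuous $G$-invariant subbundle. It consists of the vectors with bounded $G$-orbit, and $|v|\le C|w|$ on $E$. The bundle $TY/E$, with the subbundle $S/E$, satisfies the hypotheses of Lemma~\ref{lem:linear}.
\end{lemma}

\begin{proof}
The function $\dim E_y$ is upper semicontinuous and $G$-invariant, so it is constant by minimality. As $E$ is closed, it is a continuous subbundle.

Vectors with bounded orbit clearly lie in $E$. Conversely, if $v\in E$, then $|\zeta^+(gv)|\le C|w|$ for all $g$. The upper right entries of $\Ad_{u_r}\zeta$ for $r=0,1,2$ determine $\zeta$. Hence $|gv|\le C|w|$ for all $g$.

Hypothesis (i) holds because $Z$ is continuous. Hypothesis (ii) holds because
$$\dist(a_tv,E)\ge c\,|Z(a_tv)|=c\,e^t|Z(v)|\ge c'e^t\dist(v,S_y)$$
for positive constants $c,c'$.
\end{proof}

For a small $\ell>0$, let $\cH_\ell(y)$ be the set of endpoints of Lipschitz paths that start at $y$, are tangent to $E$ almost everywhere, and whose velocity has normal component of integral norm at most $\ell$. The relation $y'\in\cH_\ell(y)$ is closed, by the Arzel\`a--Ascoli theorem. By Lemma~\ref{lem:E}, $\cH_\ell(y)$ has diameter at most $C\ell$, and $g\cH_\ell(y)=\cH_\ell(gy)$.

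\begin{lemma}\label{lem:thin}
Let $z=(y_1,y_2)$ be a pair of distinct points in $\cH_\ell(y)$, with $\ell$ small. Then $d(gz)\le C|w(z)|$ for all $g\in G$. In exponential coordinates at $y$, the angle between $y_2-y_1$ and $E_y$ tends to $0$ uniformly as $\ell\to0$.
\end{lemma}

\begin{proof}
All the pairs $gz$ satisfy $d(gz)\le C\ell$, so $|w(gz)|=|w(z)|$ by \eqref{eq:const}. There is a finite set $H\subset G$ with $\max_{h\in H}|\Ad_h\zeta|\ge2|\zeta|$ for all $\zeta\in\g$. By \eqref{eq:disp}, the number $B=\sup_g|\zeta(gz)|$ satisfies $2B\le B+C|w(z)|$. This proves the first assertion.

In particular $d(gz)\le Cd(z)$ for all $g$. So, as $\ell\to0$, any limit of the normalised differences $y_2-y_1$ is a vector with bounded orbit, and lies in $E$.
\end{proof}

Define a gauge by
$$D_\ell(y,y')=\dist(y',\cH_\ell(y))\quad\text{if $(y,y')$ is close and }|w(y,y')|<\ell^2,$$
and $D_\ell(y,y')=1$ otherwise. Apply Lemma~\ref{lem:thin} to $y$ and a point of $\cH_\ell(y)$ nearest to $y'$. With the triangle inequality for the distance between plaques, this gives
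\begin{equation}\label{eq:dD}
d(z)\le C\big(D_\ell(z)+|w(z)|\big)\qquad\text{whenever }D_\ell(z)<1,
\end{equation}
where $C$ does not depend on $\ell$.

\begin{proposition}\label{prop:R}
The action is expanding, with gauges of the form $D_\ell$.
\end{proposition}

\begin{proof}
Let $c_0$ be a small constant, and let $\ell\le c_0$. If $D_\ell(z)\ge c_0$, then (E1) holds for any $\Lambda\ge1/c_0$. If $D_\ell(z)<c_0$, then by \eqref{eq:dD} the pair stays close under $a_t$ and $u_t$ for $|t|\le1$. In that case (E1) follows from \eqref{eq:const} and the equivariance of $\cH_\ell$. So $\Lambda$ does not depend on $\ell$.

Apply Lemma~\ref{lem:linear} to $TY/E$. Choose a large $L$ and a set $\Omega$, of measure greater than $1-\eps$, on which the supremum at $t=L$ is less than $\eps$. We now let $\ell\to0$, with $L$ fixed and $\delta_0=\ell^2$.

Let $z=(y,y')\in\Omega\times Y$ with $D_\ell(z)<\delta_0$. Then $d(z)\le C\ell^2$ by \eqref{eq:dD}. In exponential coordinates at $y$, the nearby fibres of $E$ are graphs of small slope over $E_y$. By Peano's theorem, the segment from $0$ to the orthogonal projection of $y'$ onto $E_y$ lifts to a path tangent to $E$. Its endpoint $y''$ lies in $\cH_\ell(y)$, and $v=y'-y''$ is orthogonal to $E_y$. Also $D_\ell(z)\le2|v|$.

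Let $h=a_Lu_r$ with $|r|\le1$, and use exponential coordinates at $hy$. Then $hy'-hy''=hv+o(|v|)$. Take any $y_1\in\cH_\ell(hy)$. There are two cases.
\begin{itemize}
\item If $|hy''-y_1|\ge2|hy'-hy''|$, then $|hy'-y_1|\ge|hy'-hy''|$.
\item Otherwise $|hy''-y_1|=O(|v|)$. By Lemma~\ref{lem:thin}, the vector $hy''-y_1$ is then within $o(|v|)$ of $E_{hy}$.
\end{itemize}
In both cases
$$|hy'-y_1|\ge\dist(hv,E_{hy})-o(|v|).$$
Outside a set of values of $r$ of measure $\eps$, we have $\dist(hv,E_{hy})\ge e^{\lambda L}|v|$. For those $r$ and small $\ell$, it follows that $D_\ell(hz)\ge\frac18e^{\lambda L}D_\ell(z)$. For large $L$ this is (E2), with $\kappa_0=\lambda/2$.
\end{proof}

\subsection{Rigidity of the horocycle flow}
Recall that $D_\ell(z)<1$ implies that $z$ is close. So, by \eqref{eq:const}, the conclusion \eqref{eq:contr} of Proposition~\ref{prop:contraction} implies
\begin{equation}\label{eq:samew}
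|w(z)|=|w(a_nu_rz)| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Apply Proposition~\ref{prop:contraction} with $\eps=1/100$, and write $D=D_\ell$.

\medskip\noindent\emph{Step 1: the transverse distance between $\psi$ and $\psi_t$.}
Choose $t_0>0$ such that $m\{d(\psi,\psi_t)<\delta/2\}>1-\eps$ for $0\le t\le t_0$. For such $t$, apply Lemma~\ref{lem:asymp} to $\mathbf z=(\psi,\psi_t)$. It gives a set $A_t$ with $m(A_t)\ge1-3\eps$.

For almost every $x$, the number $|w(a_{-t'}\mathbf z(x))|$ is constant for large $t'$, by \eqref{eq:const}. This constant is a $U$-invariant function of $x$, so it has an almost sure value $\varpi(t)$. On $A_t$ we have $|w(\psi(x),\psi_t(x))|=\varpi(t)$. Since $m(A_t)>1/2$ and $t\mapsto\psi_t$ is continuous in measure, $\varpi$ is continuous. Clearly $\varpi(0)=0$.

\medskip\noindent\emph{Step 2: $\varpi$ vanishes on a set of positive measure.}
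Take $s\in(0,1/2]$ with $\tau(s)\le t_0$. Choose $(x,r)\in X\times[0,1]$ at random, and let $n\to\infty$ in $L\N$. In \eqref{eq:shear}, the point $x_r$ has law $m$ for each $r$, and $p\to a_{\tau(sr)}$ uniformly in $r$. Hence $d(\psi^p(x_r),\psi_{\tau(sr)}(x_r))\to0$ in probability.

With probability at least $1-6\eps-o(1)$, Proposition~\ref{prop:contraction} applies to $z_n(x)$ and $r$, and also $x_r\in A_{\tau(sr)}$. By \eqref{eq:samew}, it follows that
$$|w(z_n(x))|=\varpi(\tau(sr))+o(1)$$
with probability at least $0.9$. The left side does not depend on $r$. Fix a suitable $x$ for each $n$, and pass to a subsequence. We find that $\varpi\circ\tau$ is equal to a constant $c(s)$ on at least $90\%$ of $[0,s]$.

The corresponding subsets of $[0,s]$ and $[0,s/2]$ must meet, so $c(s)=c(s/2)$. Iterating, and using the continuity of $\varpi$ at $0$, we get $c(s)=0$.

\medskip\noindent\emph{Step 3: equivariance under the geodesic flow.}
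Suppose that $\varpi(t)=0$ and $x\in A_t$. Then $\psi_t(x)=\exp(\zeta)\psi(x)$, and $\Ad_{a_{-t'}}\zeta\to0$ as $t'\to+\infty$ by \eqref{eq:dD}. So $\psi_t(x)=u_{b(x)}\psi(x)$ for some $b(x)\in\R$. The set of points where such a relation holds is $U$-invariant. So is the function $b$, because $U$ acts freely on $Y$. By ergodicity, $\psi_t=u_b\psi$ for a constant $b$.

Since $(u_b\psi)_t=u_{e^{-t}b}\psi_t$, the times $t$ with $\psi_t\in U\psi$ form a subgroup of $\R$. It contains a set of positive measure, so it is all of $\R$. Write $\psi_1=u_b\psi$, and put $\phi=u_c\psi$ with $c=b/(1-e^{-1})$. Then $\phi_1=\phi$. For any $t$, write $\phi_t=u_{b'}\phi$. The identity $(\phi_t)_1=(\phi_1)_t$ gives $e^{-1}b'=b'$. Thus $\phi_t=\phi$ for all $t$.

\medskip\noindent\emph{Step 4: equivariance under $G$.}
Apply \eqref{eq:shear} to $\phi$, with any $s\in(0,1/2]$. The pair $z_n=(\phi,\phi^{u_s^-})$ no longer depends on $n$. Also $\phi^p=\phi^{p'}$, where $p'=u^-_{e^{-n}s/(1-sr)}$ tends to the identity. So $d(a_nu_rz_n(x))\to0$ in probability.

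Now use Proposition~\ref{prop:contraction} with an arbitrary $\eps$. By \eqref{eq:contr}, \eqref{eq:dD} and \eqref{eq:samew}, we have
$$d(\phi(x),\phi^{u_s^-}(x))\le C\big(e^{-\kappa n}+d(a_nu_rz_n(x))\big)$$
with probability at least $1-2\eps-o(1)$. Letting $n\to\infty$ and then $\eps\to0$, we get $\phi^{u_s^-}=\phi$. Hence $\phi$ is $G$-equivariant, and $\psi=u_{-c}\phi$.
\end{proof}

\section{H\"older conjugacies}\label{s:H}

In this section $\F$ is arbitrary. A ball of radius $R$ in a leaf has exponential volume, but by \eqref{eq:growth} it carries only $O(R)$ bits of information about its centre. So its contents can be predicted from a few random samples. This way of bounding prediction errors by the total information is standard in learning theory \cite{HKS}.

\subsection{Prediction}
For $i\ge1$ and $s\in[0,1]$, put $g_{i,s}=a_{2i\log2}\,u_s$. Fix $K\in\N$. Choose $s$ uniformly in $[0,1)$. Given $s$, choose independent points $s_{i,k}$, for $i\ge1$ and $1\le k\le K$, where $s_{i,k}$ is uniform in the dyadic interval of length $2^{-i}$ that contains $s$. Write $\mathbf s$ for all these positions, including $s$.

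Let $\cP$ be a finite partition of $Y$ with atoms of diameter less than $\eps$. We choose it so that the $\eta$-neighbourhood of the boundaries of its atoms has measure $O(\eta)$. For this, generate $\cP$ by small balls $B(y,t)$ whose radii are points of differentiability of $t\mapsto\mu(B(y,t))$. Let $y$ have law $\mu$ and be independent of $\mathbf s$. Define the \emph{samples} $Z_{i,k}=\cP(g_{i,s_{i,k}}y)$.

\begin{lemma}\label{lem:predict}
If $K$ is large in terms of $\eps$, then for infinitely many $j$ there is a function of $\mathbf s$ and $(Z_{i,k})_{i\le j,\,k\le K}$ that equals $\cP(g_{j,s}y)$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, there is $C_0$ with the following property. For large $J$, the manifold $Y$ can be cut into at most $e^{C_0J}$ pieces whose images under all $g_{i,s'}$, with $i\le J$ and $s'\in[0,1]$, have diameter at most $1/J$. Given $\mathbf s$ and the piece containing $y$, each $Z_{i,k}$ with $i\le J$ can be guessed with error probability $O(1/J)$. Fano's inequality gives
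$$H\big((Z_{i,k})_{i\le J,\,k\le K}\mid\mathbf s\big)\le C_0J+o(J),$$
where $C_0$ does not depend on $K$ or $\cP$.

Put $e_j=H\big(\cP(g_{j,s}y)\mid\mathbf s,(Z_{i,k})_{i\le j,\,k\le K}\big)$, and order the samples lexicographically. Given the dyadic interval of length $2^{-j}$ that contains $s$ and the positions $s_{i,k}$ with $i<j$, the points $s,s_{j,1},\dots,s_{j,K}$ are independent and identically distributed. As $y$ is independent of $\mathbf s$, it follows that for each $k$,
\begin{align*}
e_j&\le H\big(\cP(g_{j,s}y)\mid\mathbf s,\text{ samples before }Z_{j,k}\big)\\
&=H\big(Z_{j,k}\mid\mathbf s,\text{ samples before }Z_{j,k}\big).
\end{align*}
The chain rule gives $K\sum_{j\le J}e_j\le C_0J+o(J)$. If $K>2C_0/\eps$, then $e_j<\eps$ for infinitely many $j$. Guessing the conditionally most likely atom fails with probability at most $e_j$.
\end{proof}

\subsection{Convergence of the maps $\psi_t$}
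The map $\psi^g$ depends only on the bottom row $\pm\mathbf v$ of $g$. Denote it by $\psi[\mathbf v]$, for $\mathbf v\in\R^2\setminus\{0\}$. Thus
$$\psi[0,e^{-t/2}]=\psi_t,\qquad\psi[e^{-t/2},0]=(\psi_t)^\omega,\qquad g\,\psi[\mathbf v](x)=\psi[\mathbf vg^{-1}](gx).$$

\begin{proof}[Proof of Theorem~\ref{thm:H}]
We may assume that $\alpha\le1$. The hypothesis gives $\dd(\psi^p,\psi)\le C\|p-I\|^\alpha$ for $p$ near the identity. Let $0<|\mathbf v|\le3$, and choose $g$ with bottom row $\mathbf v$ and $\|g\|\le C/|\mathbf v|$. If $|\mathbf v-\mathbf v'|/|\mathbf v|$ is small, then $\mathbf v'$ is the bottom row of some $pg$ with $\|p-I\|\le C|\mathbf v-\mathbf v'|/|\mathbf v|$. By \eqref{eq:growth} and Jensen's inequality,
\begin{equation}\label{eq:hold}
\dd(\psi[\mathbf v],\psi[\mathbf v'])\le C|\mathbf v|^{-C}|\mathbf v-\mathbf v'|^{\alpha\theta/2}.
\end{equation}
When $|\mathbf v-\mathbf v'|/|\mathbf v|$ is not small, this bound is trivial.

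Fix $\eps>0$, and take $\cP$, $K$ and $j$ as in Lemma~\ref{lem:predict}. Let $x$ have law $m$ and be independent of $\mathbf s$. For $|\xi|\le\gamma$, where $\gamma$ is small, put
$$y^\xi=\psi[1,\,s+2^{-j}\xi](x).$$
Given $\mathbf s$, the point $y^\xi$ has law $\mu$. So the lemma applies to each $y^\xi$, with the same guessing function. Moreover,
\begin{equation}\label{eq:samples}
g_{i,s'}\,y^\xi=\psi\big[2^{-i},\ 2^i(s-s')+2^{i-j}\xi\big](g_{i,s'}x).
\end{equation}

Compare the samples of $y^\xi$ and $y^{\xi'}$ at $s'=s_{i,k}$, where $i\le j$. Put $\eta=\gamma2^{i-j}$, and let $c>0$ be a small constant. The two row vectors in \eqref{eq:samples} differ by at most $2\eta$. Outside an event of probability $2\eta^c$, we have $2^i|s-s'|\ge\eta^c$, and then both vectors have norm at least $\eta^c/2$. By \eqref{eq:hold}, if $c$ is small enough, the expected distance between the two points is at most $C\eta^c$. By Markov's inequality and the choice of $\cP$, the two samples differ with probability at most $C\eta^{c/2}$.

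Summing over $i\le j$ and $k\le K$, we see that all the samples agree, except with probability $CK\gamma^{c/2}$. Choose $\gamma$, independently of $j$, so that this is less than $\eps$. When the samples agree, so do the guesses. Hence $g_{j,s}y^\xi$ and $g_{j,s}y^{\xi'}$ lie in the same atom with probability at least $1-3\eps$. By \eqref{eq:samples} with $(i,s')=(j,s)$, we conclude that for infinitely many $j$,
\begin{equation}\label{eq:final}
\dd\big(\psi[2^{-j},\xi],\psi[2^{-j},\xi']\big)\le(1+3\operatorname{diam}Y)\,\eps\qquad\text{for all }|\xi|,|\xi'|\le\gamma .
\end{equation}

Let $j\to\infty$ with $\xi,\xi'\in(0,\gamma]$ fixed. This shows that $\psi_t$ is Cauchy as $t\to+\infty$. Its limit $\phi$ commutes with $U$. Now take $\xi=0$ and $\xi'=\gamma$ in \eqref{eq:final}. The first map converges to $\phi^\omega$. The second converges to $\psi[0,\gamma]$, which is within $(1+3\operatorname{diam}Y)\eps$ of $\phi$. As $\eps$ is arbitrary, $\phi^\omega=\phi$. Since $U$ and $\omega$ generate $G$, the map $\phi$ is $G$-equivariant.

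A H\"older map between two unit tangent bundles satisfies the hypothesis of the theorem, so the last assertion follows from Remark~\ref{rem:inverse}.
\end{proof}

\end{document}
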